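\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Hot Spots constant of higher eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B50, 35J05, 35P15.}

\begin{abstract}
Let $D\subset\R^d$ be a bounded, connected Lipschitz domain and let $u_k$ be an eigenfunction for its $k$-th nontrivial Neumann eigenvalue. We show that
$$\|u_k\|_{L^\infty(D)}\le C\,k^{3/4}\,\|u_k\|_{L^\infty(\partial D)},$$
where $C$ depends neither on $k$, nor on the domain, nor on the dimension. In a fixed dimension $d\ge2$ the optimal exponent is $(d+1)/(2d)$. Earlier domain-independent bounds required the eigenvalue to lie below the first Dirichlet eigenvalue, and Steinerberger asked whether this restriction is necessary.
\end{abstract}

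\maketitle

\section{Introduction}
Throughout, $D\subset\R^d$, $d\ge2$, is a bounded, connected Lipschitz domain with Neumann eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\dots$, and $u_k$ is any real solution of
\begin{align*}
-\Delta u_k&=\mu_ku_k\quad\mbox{in }D,\\
\partial_\nu u_k&=0\qquad\ \ \mbox{on }\partial D.
\end{align*}
Rauch's Hot Spots conjecture predicts that the extrema of $u_1$ lie on $\partial D$. It fails for some planar domains with holes \cite{bw} and for some convex sets of large dimension \cite{dd}. A proof for smooth simply connected planar domains appeared recently \cite{oai}.

What remains true on every domain is a maximum principle with a constant. Steinerberger \cite{st} proved that $\max_Du_1\le60\max_{\partial D}u_1$. Mariano, Panzo \& Wang \cite{mpw} lowered the constant, and de Dios Pont, Hsu \& Taylor \cite{dht} found its exact value in each dimension.

These arguments use that the eigenvalue $\mu$ is smaller than the first Dirichlet eigenvalue $\lambda_1$, which is exactly the range in which $\Delta+\mu$ has a comparison principle. On the disk this excludes every $k\ge3$. Steinerberger \cite[\S2.2]{st} asked to what extent the restriction is needed. On a fixed smooth domain, lower bounds for the boundary values of all Neumann eigenfunctions are known (see Barnett, Hassell \& Tacy \cite{bht}), but their constants depend on the domain.

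\section{Results}
\subsection{Main Result.} Every Neumann eigenfunction is controlled by its boundary values, with a constant that depends only on its position in the spectrum.

\begin{thm}[Abridged Version]
There is an absolute constant $C$ such that, for all $d$, all $D\subset\R^d$ as above and all $k\ge1$,
$$\|u_k\|_{L^\infty(D)}\le C\,k^{3/4}\,\|u_k\|_{L^\infty(\partial D)}.$$
The exponent $3/4$ cannot be lowered.
\end{thm}

\textit{Remarks.}
\begin{enumerate}
\item As far as we know, even the finiteness of the best constant was open for each $k\ge3$. For $k=1$ the theorem adds nothing to \cite{dht}.
\item Absolute values are needed. The first nonconstant radial eigenfunction of a ball is positive at the center and negative on the entire boundary.
\end{enumerate}

\subsection{Fixed dimension.} The exponent $3/4$ comes from the plane.

\begin{thm}[General Version]
For every $d\ge2$ there are $C_d,c_d>0$ such that the following hold.
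\begin{enumerate}
\item[(a)] For all $D\subset\R^d$ as above and all $k\ge1$,
$$\|u_k\|_{L^\infty(D)}\le C_d\,k^{\frac{d+1}{2d}}\,\|u_k\|_{L^\infty(\partial D)}.$$
\item[(b)] For infinitely many $k$ there is such a domain on which $\mu_k$ is simple and
$$\|u_k\|_{L^\infty(D)}\ge c_d\,k^{\frac{d+1}{2d}}(\log k)^{-\frac{d+1}{2}}\,\|u_k\|_{L^\infty(\partial D)}.$$
\end{enumerate}
\end{thm}

Radial eigenfunctions of the ball only reach the order $k^{(d-1)/(2d)}$. The examples in (b) are cubes containing many small perforated shells, which act together as a focusing mirror.

\subsection{Level sets.} The main step in the proof is a bound on level sets. By Lemma \ref{total} and the coarea formula, for every $b\ge\|u_k\|_{L^\infty(\partial D)}$,
$$\frac1{2b}\int_{-b}^{b}\mathcal H^{d-1}(\{x\in D:u_k(x)=t\})\,dt\le C_d\sqrt{\mu_k}\,|D|.$$
This is an averaged form of the nodal estimate of Donnelly \& Fefferman \cite{df}, with a constant that is independent of the boundary. We borrow from them the idea of restricting to complex lines.

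\section{Proof}
The argument has the following parts.
\begin{enumerate}
\item \S3.1 truncates the eigenfunction at its largest boundary value. This replaces the boundary by a source term $\operatorname{div}F$ in $\R^d$.
\item \S3.2 approximates the truncation by analytic functions.
\item \S3.3 proves an optimal local $L^1$ bound for $F$.
\item \S3.4 deduces (a), and \S3.5 removes the dependence on the dimension.
\item \S3.6 constructs the examples in (b).
\end{enumerate}
In \S3.1--\S3.4 all constants depend only on $d$. We use two facts about a nonzero real polynomial $P$ of degree at most $n$ and a ball $B$ of radius $r$. By Wongkew \cite{wong}, for $t\lesssim r$ and $n\geq 1$,
\begin{equation}\label{wong}
|\{x\in B:\operatorname{dist}(x,\{P=0\})\le t\}|\lesssim n^d\,t\,r^{d-1}.
\end{equation}
By Brudnyi \& Ganzburg \cite{bg}, if $S\subset B$ and $|S|\ge\sigma|B|$, then
\begin{equation}\label{remez}
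\sup_B|P|\le T_n\Big(\frac{1+(1-\sigma)^{1/d}}{1-(1-\sigma)^{1/d}}\Big)\sup_S|P|\le\Big(\frac{4d}{\sigma}\Big)^n\sup_S|P|,
\end{equation}
where $T_n$ is the Chebyshev polynomial.

\subsection{Truncation.} Let $u=u_k$, which is continuous on $\overline D$. Dilate $D$ so that $\mu_k=1$ and put $V=|D|$. Kr\"oger's inequality \cite{kr} then reads
\begin{equation}\label{kroger}
V\le\tfrac{d+2}{2}\,(4\pi)^{d/2}\,\Gamma(\tfrac d2+1)\,k.
\end{equation}
By homogeneity it suffices to bound $u$ assuming that $|u|\le1$ on $\partial D$. In $D$ put
$$h=\max(-1,\min(u,1)),\qquad g=u-h,\qquad F=\nabla h,$$
and extend all three by zero. Then $g\in H^1(\R^d)$ is continuous and $F$ is supported in $Z=\{g=0\}$. The weak form of the Neumann problem gives
\begin{equation}\label{eq}
-(\Delta+1)g=h+\operatorname{div}F\qquad\mbox{in }\R^d.
\end{equation}
Test the Neumann problem with $\chi^2h$, where $\chi\in C_c^\infty(\R^d)$. Since $h\nabla g=\nabla|g|$, Cauchy--Schwarz yields
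\begin{equation}\label{energy}
\frac12\int\chi^2|F|^2\le\int|g|\,\Delta(\chi^2)+2\int_{D\cap Z}|\nabla\chi|^2+\int_D\chi^2(|g|+1).
\end{equation}
The right side is linear in $|g|$. Hence the source in \eqref{eq} is relatively small wherever $g$ is large. We first use this in a Campanato iteration.

\begin{lemma}\label{holder}
There is $\alpha\in(0,1)$ such that, if $r\le1\le A$ and $|g|\le A$ on $B(x_0,r)$, then
$$|g(x)-g(y)|\lesssim1+A\,(|x-y|/r)^\alpha\qquad\mbox{for }x,y\in B(x_0,r/2).$$
\end{lemma}
\begin{proof}
For $s\le cr$ let $\bar g(s)$ be the mean of $g$ on $B_s=B(x,s)$. Let $q(s)$ be the mean of $|g-\bar g(s)|$ on $B_s$ plus $As/r$. The proportion $\eta=|Z\cap B_s|/|B_s|$ is at most $\min(1,q/|\bar g|)$. In the first term on the right of \eqref{energy} we may subtract $|\bar g(s)|$ from $|g|$. Therefore
$$s^{2-d}\int_{B_{s/2}}|F|^2\lesssim q+\eta,\qquad s^{1-d}\int_{B_{s/2}}|F|\lesssim\sqrt{\eta(q+\eta)}.$$
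Subtracting from $g$ the Newtonian potential of $(g+h)1_{B_{s/2}}+\operatorname{div}(F1_{B_{s/2}})$ leaves a harmonic function in $B_{s/2}$. The modulus of this potential has mean $\lesssim\sqrt{\eta(q+\eta)}+s^2A$ there (for $d=2$, normalize the kernel to vanish at distance $s$). So, for $\tau\le1/4$,
$$q(\tau s)\le C\tau q(s)+C\tau^{-d}\big(\sqrt{\eta(q(s)+\eta)}+sq(s)\big).$$
Fix $\tau$ small, then $c$ small and $K_0$ large. We obtain
$$q(\tau s)\le\tfrac12q(s)+C\quad\mbox{always},\qquad q(\tau s)\le\tfrac12q(s)\quad\mbox{if }|\bar g(s)|\ge K_0.$$
With $s_j=c\tau^jr$ this gives $q(s_j)\le C_1(1+2^{-j}A)$. Also $|\bar g(s_{j+1})-\bar g(s_j)|\le\tau^{-d}q(s_j)$.

While $2^j\le A$, these increments are dominated by a geometric series. Afterwards $q(s_j)\le2C_1$. If $|\bar g(s_j)|$ then ever exceeds $K_0+4\tau^{-d}C_1$, the second inequality applies at every later step, and the mean moves by at most $4\tau^{-d}C_1$ in total. In either case $|g(x)-\bar g(s_j)|\lesssim1+2^{-j}A$ for all $j$. Comparing the means around $x$ and $y$ at a scale $s_j\approx|x-y|$ at which the two balls overlap substantially proves the claim.
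\end{proof}

\subsection{Analytic approximation.} Let $Y$ be the real part of the outgoing fundamental solution of $-(\Delta+1)$. It is a Bessel function of $\sqrt{x\cdot x}$ times a power. If $a,b\in\R^d$ and $|b|\le|a|/3$, then $\sqrt{(a+ib)\cdot(a+ib)}$ has modulus $\approx|a|$ and imaginary part at most $|b|$ in size. Hence
\begin{equation}\label{kernel}
|Y(a+ib)|+|\nabla Y(a+ib)|\lesssim e^{|b|}\big(|a|^{1-d}+|a|^{(1-d)/2}\big).
\end{equation}
For a ball $B$ define
$$v_B=g-Y*\big(h1_B+\operatorname{div}(F1_B)\big),$$
so that $(\Delta+1)v_B=0$ in $B$. Also put
$$\Theta(L)=1+\sup\Big\{r^{1-d}\int_{B(x,r/2)}|F|\ :\ r\le1,\ |g|\le e^L\mbox{ on }B(x,r)\Big\}.$$
By \eqref{energy}, $\Theta(L)\lesssim e^{L/2}$.

\begin{lemma}\label{approx}
Let $L\ge2$, let $B$ have radius $r\le L$, and let $|g|\le e^L$ on $2B$. Then
$$|g-v_B|\lesssim L^{d+1}\Theta(L)\qquad\mbox{on }\tfrac12B.$$
There is a constant $c_1\le1/8$ such that, for $y\in\frac14B$, the function $v_B$ extends holomorphically to $|z-y|\le c_1r$ with $|v_B|\le e^{CL}$. In particular it is within $1$ of a polynomial of degree $\lesssim L$ on $B(y,c_1r/2)$.
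\end{lemma}
\begin{proof}
Let $y\in\frac12B$ and $t\le2r$. Covering by balls of radius $\frac12\min(t,r,1)$ gives
$$\int_{B\cap B(y,t)}(|h|+|F|)\lesssim\Theta(L)(t^{d-1}+t^d).$$
By \eqref{kernel}, each dyadic shell around $y$ contributes $\lesssim L^d\Theta(L)$ to the potential at $y$. Let $B'=B(y,s)$ with $s=\frac14\min(r,1)e^{-L/\alpha}$. There are $\lesssim L$ shells outside $B'$, so $|v_B(y)-v_{B'}(y)|\lesssim L^{d+1}\Theta(L)$.

On $B'$ we have $g=g(y)+O(1)$ by Lemma \ref{holder}, and $|g-v_{B'}|$ has mean $\lesssim\Theta(L)$. The mean of $v_{B'}$ equals $(1+O(s^2))v_{B'}(y)$. Thus $|g(y)-v_{B'}(y)|\lesssim\Theta(L)$, which proves the first claim. The others follow from the Poisson formula for the harmonic function $v_B(x)e^t$ on $\R^{d+1}$ and from Taylor expansion.
\end{proof}

\begin{lemma}\label{weak}
For $L\ge2$ we have $\Theta(L)\le\exp(C\log^2L)$.
\end{lemma}
\begin{proof}
Let $L$ be large, $r\le1$, and $|g|\le e^L$ on $B(x_0,r)$. By Lemma \ref{approx}, $B(x_0,r/2)$ is covered by $O(1)$ balls $B'$ of radius $r'\approx r$, each with a polynomial $P$ of degree $\lesssim L$ such that $|g-P|\le e^{0.6L}$ on $3B'$.

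For $x\in Z\cap B'$ let $\rho(x)\le r'$ be the largest radius with $|g|\le e^{0.9L}$ on $B(x,\rho(x))$. Lemma \ref{holder} gives $\rho(x)\ge re^{-CL}$. If $\rho(x)<r'$, then $x$ is within $\rho(x)$ of a zero of $P^2-e^{1.5L}$. By \eqref{wong}, a maximal $t/2$-separated subset of $\{t\le\rho<2t\}$ has $\lesssim L^d(r/t)^{d-1}$ points. On the ball of radius $t/2$ around each of them, $\int|F|\le\Theta(0.9L)t^{d-1}$. Summing over $\lesssim L$ dyadic values of $t$ gives $\Theta(L)\lesssim L^{d+1}\Theta(0.9L)$. Now iterate.
\end{proof}

\subsection{A bound on the source.} We next improve Lemma \ref{weak} to a bound that is linear in $L$. This needs some planar potential theory. Let $E\subset\R$ be a finite union of nondegenerate compact intervals with $0$ in its interior. Let $\nu_E$ be its equilibrium measure and $\omega$ the density of $\nu_E$ at $0$. The Green function with pole at infinity is
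$$G(\zeta)=\int\log|1-\zeta/t|\,d\nu_E(t).$$
It is continuous, nonnegative, harmonic off $E$ and zero on $E$. Put $m(s)=G(is)$. The following facts are classical; for (iii) compare Benedicks \cite{ben}.

\begin{lemma}\label{green}
\begin{enumerate}
\item[(i)] $m$ increases, $m(s)/s$ decreases, and $m(s)/s\le\pi\omega$.
\item[(ii)] If $|\zeta|\le s$, then $c\,m(s)|\im\zeta|/s\le G(\zeta)\le2m(s)$.
\item[(iii)] Let $\Phi\le1$ be upper semicontinuous on $|\zeta|\le4s$, subharmonic off $E$, and nonpositive on $E$. Then $\Phi\le CG/m(s)$ on $|\zeta|\le s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $m(s)=\frac12\int\log(1+s^2/t^2)\,d\nu_E$. So $m$ increases and $m(s)/s\to\pi\omega$ as $s\to0$. In each half-plane $G$ is the Poisson integral of its boundary values. This gives the rest of (i) and the lower bound in (ii). The upper bound follows from $G(\zeta)+G(-\zeta)\le2m(|\zeta|)$.

For (iii), let $t\in[-2s,2s]$. The function $\operatorname{Re}(\zeta-t)^2/(4s^2)+CG(\zeta)/m(s)$ is nonnegative on $E$ and, by (ii), at least $1$ on $|\zeta-t|=2s$. The maximum principle gives $\Phi(t)\le CG(t)/m(s)$. Applying it again in the two half-disks of radius $2s$ gives $\Phi-CG/m(s)\lesssim|\im\zeta|/s$ for $|\zeta|\le s$. Conclude by (ii).
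\end{proof}

\begin{lemma}\label{local}
If $L\ge2$, $r\le L$ and $|g|\le e^L$ on $B(x_0,2r)$, then
$$\int_{B(x_0,r)}|F|\lesssim L\,r^{d-1}.$$
\end{lemma}
\begin{proof}
\textit{Stopping radii.} Put $R_0=r/3$. It suffices to treat a closed ball $B'$ of radius $c_1R_0/16$ centered in $B(x_0,r)$. Let $\ell_*$ be a large constant; we may assume $L\ge\ell_*^2$. Put $\ell_0=L$ and $\ell_{j+1}=\sqrt{\ell_j}$, and stop at $\ell_n\in[\ell_*,\ell_*^2)$.

For $x\in Z\cap B'$ let $R_{j+1}$ be the largest number such that
$$R_{j+1}\le R_j/\ell_{j+1}\qquad\mbox{and}\qquad|g|\le e^{\ell_{j+1}}\mbox{ on }B(x,2R_{j+1}).$$
Then $R_j\le\ell_j$, and $R_{j+1}\ge R_je^{-C\ell_j}$ by Lemma \ref{holder}. Put $\rho(x)=R_n$. By \eqref{energy}, $\int_{B(x,\rho)}|F|\lesssim\rho^{d-1}$. By Lemma \ref{holder}, $|g|\le K$ on $\overline B(x,c_2\rho)$, where $c_2\le1/8$ depends on $\ell_*$ but $K$ does not.

Choose finitely many disjoint balls $B(x_i,\rho_i/3)$, $\rho_i=\rho(x_i)$, whose triples cover $Z\cap B'$. We must show that $\sum\rho_i^{d-1}\lesssim Lr^{d-1}$. Let $\mathcal B=\bigcup_i\overline B(x_i,c_2\rho_i)$. For $y$ in the interior of $\mathcal B$ and almost every unit vector $\theta$, Lemma \ref{green} applies to $E=\{t:y+t\theta\in\mathcal B\}$. Call the resulting density $\omega(y,\theta)$. Equilibrium measures have mass one, so $\int_{\mathcal B}\omega(y,\theta)\,dy\lesssim r^{d-1}$ by Fubini. It therefore suffices to prove that, for each $y\in B(x_i,c_2\rho_i)$,
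\begin{equation}\label{goal}
\omega(y,\theta)\gtrsim\frac1{L\rho_i}\qquad\mbox{for at least half of all directions }\theta.
\end{equation}

\textit{One majorant for all scales.} Fix $y$ and $x=x_i$. For $j<n$ put $v_j=v_{B(x,R_j)}$, $\Phi_j(\zeta)=\log|v_j(y+\zeta\theta)|$ and $\varepsilon_j=C\log^2\ell_j$. By Lemmas \ref{approx} and \ref{weak}, we can choose $C$ so that
$$|g-v_j|+K\le e^{\varepsilon_j}\qquad\mbox{on }B(x,R_j/2).$$
In particular $\Phi_j\le\varepsilon_j$ on $E\cap\{|\zeta|\le c_1R_j\}$. The difference $v_{j+1}-v_j$ is the potential of $\lesssim\ell_j$ dyadic shells. By \eqref{kernel} and the shell estimate in Lemma \ref{approx}, we may also assume
\begin{equation}\label{diff}
|(v_{j+1}-v_j)(y+\zeta\theta)|\le e^{\varepsilon_j+|\im\zeta|}\qquad\mbox{for }|\zeta|\le c_1R_{j+1}.
\end{equation}
Define $N_0=CL$ and $N_{j+1}=N_j+C\varepsilon_j/m(R_{j+1})$ with $C$ large. We claim that
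\begin{equation}\label{major}
\Phi_j\le\varepsilon_j+N_jG\qquad\mbox{on }|\zeta|\le c_1R_j/4.
\end{equation}
Since $E\subset[-c_1R_0/4,c_1R_0/4]$, we have $G\ge1$ for $|\zeta|\ge c_1R_0$. The maximum principle gives \eqref{major} for $j=0$. Also $N_0G\ge|\im\zeta|$ for $|\zeta|\le R_0$, by Lemma \ref{green}(ii). So \eqref{diff} and \eqref{major} imply $\Phi_{j+1}\le\varepsilon_j+1+N_jG$ on $|\zeta|\le c_1R_{j+1}$. Lemma \ref{green}(iii), applied to $(\Phi_{j+1}-\varepsilon_{j+1}-N_jG)/(\varepsilon_j+1)$, completes the induction.

\textit{Most directions see the growth.} Put $X_j(\theta)=\ell_j/(N_{j-1}m(R_j))$, where $N_{-1}=N_0$. With $\mathbb P$ the uniform probability on directions and $C_*=96d/c_1$, we claim that, for $0\le j\le n$,
\begin{equation}\label{tail}
\mathbb P(X_j>200d/\sigma)\le\sigma\qquad\mbox{whenever }C_*/\ell_j\le\sigma\le1.
\end{equation}
This holds for $j=0$ because $X_0\le1$. If $R_{j+1}=R_j/\ell_{j+1}$, then $X_{j+1}\le X_j$ by Lemma \ref{green}(i), and the claim passes from $j$ to $j+1$.

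Otherwise $|g|$ reaches $e^{\ell_{j+1}}$ on $\overline B(x,2R_{j+1})$. Hence $|v_j|\ge\frac12e^{\ell_{j+1}}$ somewhere in $B(y,3R_{j+1})$. We argue as in the Sibony--Wong inequality \cite{sw}. Let $s=24dR_{j+1}/\sigma$, so that $s\le c_1R_j/4$. If $X_{j+1}(\theta)>200d/\sigma$, then on $|\zeta|\le s$
$$\Phi_j\le\varepsilon_j+2N_jm(s)\le\varepsilon_j+\frac{48d}{\sigma}N_jm(R_{j+1})\le\frac{\ell_{j+1}}2.$$
For such $\theta$, the homogeneous Taylor terms $P_l$ of $v_j$ at $y$ satisfy $|P_l(\theta)|\le e^{\ell_{j+1}/2}s^{-l}$. Suppose these directions had probability greater than $\sigma$. Then \eqref{remez}, applied to the cone over them, would give $|v_j|\le e^{\ell_{j+1}/2}\sum_l2^{-l}$ on $B(y,3R_{j+1})$. This contradiction proves \eqref{tail}.

Take $\sigma=\ell_j^{-1/2}$ in \eqref{tail}. These numbers sum to less than $1/2$ if $\ell_*$ is large. So for half of all directions $X_j\lesssim\ell_j^{1/2}$ for every $j$. For these directions
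$$\frac{N_{j+1}}{N_j}=1+\frac{C\varepsilon_jX_{j+1}}{\ell_{j+1}}\le1+\frac{C\log^2\ell_{j+1}}{\sqrt{\ell_{j+1}}}.$$
The product of these factors is bounded, so $N_{n-1}\lesssim L$. Hence $m(\rho_i)=\ell_n/(N_{n-1}X_n)\gtrsim1/L$, and Lemma \ref{green}(i) gives \eqref{goal}.
\end{proof}

\subsection{Conclusion in a fixed dimension.}

\begin{lemma}\label{total}
We have $\int|F|\lesssim V$.
\end{lemma}
\begin{proof}
Let $r_0$ be a large constant. For $x\in D$ consider the radii $r\ge r_0$ with $\max_{\overline B(x,r)}|g|\ge e^r$. If there are none, then $|g|\le e^{r_0}$ on $B(x,1)$, and \eqref{energy} gives $\int_{B(x,1/2)}|F|\lesssim|D\cap B(x,1)|$. A cover with bounded overlap shows that such points contribute $\lesssim V$.

Otherwise let $r$ be the largest such radius and $B=B(x,r)$. Then $|g|\le e^t$ on $B(x,t)$ for all $t\ge r$, so $\int_{5B}|F|\lesssim r^d$ by Lemma \ref{local}. By Lemmas \ref{approx} and \ref{weak}, some polynomial $P$ of degree $\lesssim r$ satisfies $|g-P|\le e^{C\log^2r}$ on $B$. Recall that $g=0$ on $B\setminus D$. If $\eta=|D\cap B|/|B|\le1/2$, the first inequality in \eqref{remez} gives
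$$\tfrac12e^r\le\sup_B|P|\le\exp\big(Cr\eta^{1/(2d)}+C\log^2r\big).$$
For large $r_0$ this forces $\eta\gtrsim1$. Thus $\int_{5B}|F|\lesssim|D\cap B|$, and Vitali's covering lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of (a)]
Translate so that $M=\max|g|$ is attained at $0$. We may assume $L=\log M\ge2$. By Lemmas \ref{local} and \ref{total},
$$\int_{B(0,r)}(|h|+|F|)\lesssim\min(r^d,V)\qquad\mbox{for }r\ge L.$$
Since $g$ has compact support, $g=Y*(h+\operatorname{div}F)$. So $v_{B(0,L)}$ is the potential of the sources outside $B(0,L)$. Summing \eqref{kernel} over dyadic $r$,
$$|v_{B(0,L)}(0)|\lesssim\sum_rr^{-\frac{d-1}2}\min(r^d,V)\lesssim V^{\frac{d+1}{2d}}.$$
Lemmas \ref{approx} and \ref{weak} give $M\le CV^{(d+1)/(2d)}+\exp(C(\log\log M)^2)$. Hence $M\lesssim1+V^{(d+1)/(2d)}$, and \eqref{kroger} gives (a).
\end{proof}

\subsection{Large dimensions.} Part (a) gives the bound in the abridged version for $d<16$. Now let $d\ge16$. Constants in this subsection are absolute. Define $t_0$ by $V=(4\pi t_0)^{d/2}$.

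The dispersive estimate and $\|g\|_1^2\le V\|g\|_2^2$ give
$$|\langle e^{it\Delta}g,g\rangle|\le\min\big(1,(t_0/|t|)^{d/2}\big)\|g\|_2^2.$$
By Fourier inversion, the spectral measure of $g$ for $-\Delta$ has density at most $t_0\|g\|_2^2$. So at most half of the $L^2$ mass of $\widehat g$ lies where $||\xi|^2-1|\le1/(4+4t_0)$. On the complement we use \eqref{eq}, and obtain $\|g\|_2\le C(1+t_0)(\|h\|_2+\|F\|_2)$. Since $\|F\|_2^2=\int_Duh\le V+\sqrt V\|g\|_2$, this gives $\|g\|_2\le C(1+t_0)^2\sqrt V$.

The function $w=|g|+1$ satisfies $-\Delta w\le w$ weakly in $\R^d$. Hence $w\le e^te^{t\Delta}w$, and for every $t>0$
\begin{equation}\label{heat}
\|u\|_\infty\le e^t\big(1+(8\pi t)^{-d/4}\|g\|_2\big)\le e^t\Big(1+C(1+t_0)^2\Big(\frac{t_0}{2t}\Big)^{d/4}\Big).
\end{equation}

Suppose first that $p=2t_0/d\ge1$. Taking $t=d/4$ gives $\|u\|_\infty\le Cd^2p^2(ep)^{d/4}$. By \eqref{kroger} and Stirling's formula, $k\ge cd^{-3/2}(ep)^{d/2}$. As $d\ge16$, we get $\|u\|_\infty\le Ck^{3/4}$.

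Suppose now that $t_0\le d/2$. Taking $t=2t_0/3$ in \eqref{heat} gives $\|u\|_\infty\le Ce^{2t_0/3}$. It remains to show that $k\ge ce^{8t_0/9}$, which we do by a Gaussian version of Kr\"oger's argument. A ball of volume $V$ has radius $R$ with $R^2=4t_0\Gamma(d/2+1)^{2/d}\ge2dt_0/e$. Let $b=2t_0/3\le d/3$. Let $\xi$ be a centered Gaussian vector with covariance $bR^{-2}I$, so that $\mathbb E|\xi|^2\le e/3$.

The Neumann spectral projection $\Pi$ for $[0,1)$ has rank at most $k$, and $\|\Pi e^{i\xi\cdot x}\|_2^2\ge(1-|\xi|^2)V$. Average over $\xi$ and use Cauchy--Schwarz for the Hilbert--Schmidt norm:
$$\Big(1-\frac e3\Big)^2\le\frac k{V^2}\int_D\int_De^{-b|x-y|^2/R^2}\,dx\,dy.$$
By Riesz's rearrangement inequality we may replace $D$ by the ball. Write a uniform point of the ball as $R\lambda\theta$ with $|\theta|=1$. We have $\mathbb Ee^{a\theta_1}\le e^{a^2/(2d)}$ and $\mathbb Ee^{-b\lambda^2}\le e^{-b}\,\mathbb E\lambda^{-2b}\le3e^{-b}$. So the right side is at most $9ke^{-2b+2b^2/d}\le9ke^{-8t_0/9}$.

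This proves the bound in the abridged version. Its exponent is optimal by (b) with $d=2$.

\subsection{The examples.} We combine a focusing wave with a periodic wave of amplitude $R$ that has many small closed nodal surfaces. On these surfaces we place Neumann sieves, which were used for the first eigenfunction in \cite{dht}.

\smallskip
\textit{Step 1: a model cell.} Let $J$ be the radial solution of $(\Delta+1)J=0$ with $J(0)=1$, and let $\rho_0>2$ be its first zero. The number $1$ is not a Neumann eigenvalue of $B(0,\rho_0)$. Indeed, with $q=d/2-1$ this would require
$$l\rho_0^{-1}J_{q+l}(\rho_0)-J_{q+l+1}(\rho_0)=0$$
for some integer $l\ge0$. Since $J_q(\rho_0)=0$, the Bessel recurrence writes the left side as $J_{q+1}(\rho_0)\neq0$ times a polynomial in $1/\rho_0$ of exact degree $l$ with rational coefficients. But $\rho_0$ is transcendental by Siegel's theorem \cite{sie}.

Fix a radial $0\le\chi_0\in C_c^\infty(B(0,1))$, $\chi_0\ne0$. The Neumann solution of $(\Delta+1)z=\chi_0$ in $B(0,\rho_0)$ is radial. It is positive on the boundary, because $0<\int\chi_0J=-J'(\rho_0)\int_{|x|=\rho_0}z$. By elliptic estimates, unique solvability and this positivity persist under small changes of the ball (in $C^3$), of the eigenvalue parameter, and of $\chi_0$ (in $L^2(B(0,1))$).

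Along a suitable sequence $n\to\infty$, the unit vectors of the lattice $\Lambda=n^{-1/2}\mathbb Z^d$ equidistribute on the sphere (\cite{eh} for $d=2$, \cite{duke} for $d=3$, \cite{pom} for $d\ge4$). So the average $\varphi$ of $e^{i\xi\cdot x}$ over these vectors tends to $J$ locally uniformly.

We fix a large such $n$, then a small $\delta>0$, and finally let $R$ be large. Implicit constants may depend on $n$, but in Steps 1--3 not on $\delta$ or $R$. Put
$$T=2\pi\sqrt n,\qquad\mu=1-1/R,\qquad\chi=\sum_{p\in T\mathbb Z^d}\chi_0(\cdot-p).$$
By Fourier series, the periodic solution of $-(\Delta+\mu)W=\chi$ satisfies $W=c_0R\varphi+O(1)$ in $C^1$, with $c_0>0$.

\smallskip
\textit{Step 2: an approximate solution.} We first remove the sources near the origin. Let $0\le\beta\le1$ be smooth, radial, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Put $r=\delta R$. For a site $p\in T\mathbb Z^d$ let $\beta_p=\beta(p/r)$ if this number is at most $1-R^{-d}$, and call $p$ \emph{active}. Otherwise let $\beta_p=1$. Let $Y_\mu$ be the fundamental solution with symbol $\mathrm{p.v.}\,(|\zeta|^2-\mu)^{-1}$, and put $\Psi=Y_\mu*\sum_p\beta_p\chi_0(\cdot-p)$. Then
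\begin{equation}\label{psi}
|\Psi|+|\nabla\Psi|\lesssim\delta\log(1/\delta)\,R\qquad\mbox{on }B(0,2R).
\end{equation}
To see this, replace $\beta_p$ by $\beta(p/r)$, which costs $O(1)$. The source then has Fourier transform $T^{-d}\widehat\chi_0(\zeta)\sum_{\xi\in\Lambda}r^d\widehat\beta(r(\zeta-\xi))$. Let $I(s)$ be its integral against $e^{i\zeta\cdot x}$ over $|\zeta|=s$. We have $\int|I|\lesssim1$, and on $[1/2,2]$ also $|I|\lesssim r$ and $|I'|\lesssim rR$. Split $\mathrm{p.v.}\int I(s)(s^2-\mu)^{-1}ds$ at $|s-\sqrt\mu|=1/R$ and $1/r$. The three parts are $O(r)$, $O(r\log(1/\delta))$ and $O(r)$. The gradient is treated in the same way.

Choose $H\in T(\mathbb N+\frac12)$ with $3R\le H\lesssim\delta^{-1}R\log R$, and a smooth, even, $2H$-periodic function $0<a_1\le1$, such that
$$a_1=1\mbox{ on }[-2R,2R],\qquad|a_1'|+|a_1''|\le\delta a_1/R,\qquad a_1(H)\le1/R.$$
Put $a(x)=\prod_ia_1(x_i)$, $\kappa(x)=\beta(x/R)$ and $Q=(-H,H)^d$. In this step and the next we work with functions that are even and $2H$-periodic in each variable; terms supported in $B(0,2R)$ are extended periodically. Define
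$$U=aW+\kappa\cdot\big(\delta^dR^{\frac{d+1}2}J(\sqrt\mu\,x)-\Psi\big),\qquad\|f\|_*=\sup_x\frac{\|f\|_{L^2(B(x,1))}}{a(x)}.$$
Since $|J|+|\nabla J|\lesssim|x|^{(1-d)/2}$, \eqref{psi} gives
$$(\Delta+\mu)U=-\sum_p(a-\beta_p)\chi_0(\cdot-p)+f_0\qquad\mbox{in }Q,$$
where $f_0=0$ on $B(0,R)$ and $\|f_0\|_*\lesssim\sqrt\delta$.

\smallskip
\textit{Step 3: moving the error to the active sites.} The periodic operator $\mathcal P=(\Delta+\mu)^2+\chi$ is bounded below on $L^2(\R^d)$ by a positive constant. Indeed, for $\mu=1$ each Floquet fiber has trivial kernel by unique continuation, and its lowest eigenvalue is continuous on the compact dual torus. The bound persists for $\mu$ near $1$. Conjugating by slowly growing exponentials (Combes \& Thomas \cite{ct}) gives
$$\|\mathcal P^{-1}f\|_{H^2(B(x,1))}\lesssim\int e^{-c|x-y|}\|f\|_{L^2(B(y,1))}\,dy.$$
For $f$ vanishing on $B(0,R)$, split $\chi\mathcal P^{-1}f=\mathcal S_0f+\mathcal S_1f$ into its parts at the inactive and the active sites. This function has norm $\lesssim\|f\|_*$, and its restriction to $B(0,2R/3)$ has norm $\lesssim e^{-cR}\|f\|_*$. Put
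$$\mathcal Tf=(\Delta+\mu)\mathcal P^{-1}f-\kappa\,(Y_\mu*\mathcal S_0f),\qquad\mathcal Ef=[\Delta,\kappa](Y_\mu*\mathcal S_0f).$$
Then $(\Delta+\mu)\mathcal Tf=f-\mathcal Ef-\mathcal S_1f$ and $\|\mathcal Tf\|_*\lesssim\|f\|_*$. Moreover $\mathcal Ef$ vanishes on $B(0,R)$ and $\|\mathcal Ef\|_*\le\frac12\|f\|_*$. So we may take $f=(1-\mathcal E)^{-1}f_0$ and $u^+=U-\mathcal Tf$. In $Q$ we get
$$(\Delta+\mu)u^+=-\sum_{p\ \mathrm{active}}c_ps_p,\qquad c_p=a(p)-\beta_p\in(0,1],$$
where $s_p$ is supported in $B(p,1)$ and $\|s_p-\chi_0(\cdot-p)\|_2\lesssim\sqrt\delta$. Here we used that $c_p\ge R^{-d}$ if $|p|\le R/2$, and $c_p=a(p)$ otherwise.

Active sites satisfy $|p|\ge\delta R$. Hence $u^+/(c_0Ra(p))=\varphi+O(\sqrt\delta)$ in $L^2(B(p,\rho_0+1))$. By interior estimates this function is close to $J(\cdot-p)$ in $C^4$ near the sphere $|x-p|=\rho_0$. So $u^+$ vanishes on a nearby smooth surface $\Gamma_p=\partial\Omega_p$, and its outward normal derivative there is negative. Solve
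$$(\Delta+\mu)z_p=c_ps_p\mbox{ in }\Omega_p,\qquad\partial_\nu z_p=0\mbox{ on }\Gamma_p.$$
By Step 1, $0<z_p\lesssim1$ on $\Gamma_p$.

Let $\Gamma$ be the union of the $\Gamma_p$ in $Q$. Put $u=u^++z_p$ in $\Omega_p$ and $u=u^+$ elsewhere. Write $[u]$ for the outer minus the inner trace on $\Gamma$. Then $\partial_\nu u$ is continuous across $\Gamma$, and
\begin{equation}\label{trans}
-\Delta u=\mu u\mbox{ in }Q\setminus\Gamma,\qquad[u]=\varrho\,\partial_\nu u\mbox{ on }\Gamma,\qquad\partial_\nu u=0\mbox{ on }\partial Q,
\end{equation}
where $\varrho=-z_p/\partial_\nu u$ is smooth and positive. The last condition holds by symmetry. Since $a\lesssim1/R$ near $\partial Q$, we also have, for both traces,
\begin{equation}\label{size}
u(0)>\tfrac12\delta^dR^{\frac{d+1}2},\qquad|u|<C\mbox{ on }\Gamma\cup\partial Q,\qquad\partial_\nu u<0\mbox{ on }\Gamma.
\end{equation}

\smallskip
\textit{Step 4: making the eigenvalue simple.} Problem \eqref{trans} is the eigenvalue problem of the form
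$$\mathfrak a(f)=\int_{Q\setminus\Gamma}|\nabla f|^2+\int_\Gamma[f]^2/\varrho.$$
Among all pairs $(u,\varrho)$ satisfying \eqref{trans} and \eqref{size}, with $\varrho$ smooth and positive, choose one whose eigenspace $\mathcal N$ at $\mu$ has the least dimension. We show that $\dim\mathcal N=1$.

Let $\psi\in C^\infty(\Gamma)$ satisfy $\int_\Gamma\psi\,\partial_\nu u\,\partial_\nu f=0$ for all $f\in\mathcal N$. By the Fredholm alternative, some $z$ solves \eqref{trans} with the jump condition replaced by $[z]=\varrho\,\partial_\nu z+\psi\,\partial_\nu u$. For small $s$, the pair
$$u_s=u+sz,\qquad\varrho_s=\varrho+s\psi\,\partial_\nu u/\partial_\nu u_s$$
is admissible. Its eigenspace $\mathcal N_s$ has dimension at least $\dim\mathcal N$, so by compactness it converges to $\mathcal N$ as $s\to0$. Green's identity gives $\int_\Gamma(\varrho_s-\varrho)\,\partial_\nu f_s\,\partial_\nu f'=0$ for $f_s\in\mathcal N_s$ and $f'\in\mathcal N$. Dividing by $s$, we find in the limit that $\int_\Gamma\psi\,\partial_\nu f\,\partial_\nu f'=0$ for all $f,f'\in\mathcal N$.

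By duality, the quotients $\partial_\nu f/\partial_\nu u$, $f\in\mathcal N$, form a finite-dimensional algebra of continuous functions. Each of them thus takes finitely many values, and so equals a constant $\lambda$ on a given $\Gamma_p$. Then $f-\lambda u$ has zero normal derivative and zero jump on $\Gamma_p$. It vanishes in $\Omega_p$ by Step 1, and then everywhere by unique continuation. So $\mathcal N$ is spanned by $u$.

Say $\mu$ is the $k$-th nontrivial eigenvalue of $\mathfrak a$. Drop the jump term and cut $Q$ into period cells. Each resulting piece has $O(1)$ Neumann eigenvalues below $1$. Hence $k\lesssim H^d$.

\smallskip
\textit{Step 5: passing to a domain.} Fix $R$. Use normal coordinates $(y,t)$ near $\Gamma$, with $t>0$ outside. For small $\varepsilon$ choose an open $S_\varepsilon\subset\Gamma$ with smooth boundary, meeting every $\Gamma_p$, such that
$$\|\varepsilon^{-1}1_{S_\varepsilon}-1/\varrho\|_{H^{-1/2}(\Gamma)}\le\varepsilon.$$
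This is possible because $\varepsilon/\varrho$ is a weak $L^2$ limit of such indicators, and $L^2(\Gamma)$ embeds compactly in $H^{-1/2}(\Gamma)$. The set
$$D_\varepsilon=Q\setminus\{0\le t\le\varepsilon,\ y\notin S_\varepsilon\}$$
is a connected Lipschitz domain. We check that its Neumann spectrum converges to that of $\mathfrak a$.

If $f$ is smooth up to both sides of $\Gamma$, interpolate it linearly in $t$ along the channels $S_\varepsilon\times[0,\varepsilon]$. The energy of the resulting function tends to $\mathfrak a(f)$, and its $L^2$ norm tends to that of $f$.

Conversely, let $f_\varepsilon$ be bounded in $H^1(D_\varepsilon)$. Identify the outer part of $D_\varepsilon$ with $Q\setminus\bigcup\overline{\Omega_p}$ by diffeomorphisms tending to the identity. Along a subsequence, $f_\varepsilon\to f$ weakly in $H^1(Q\setminus\Gamma)$ and strongly in $L^2$. By the trace theorem, the $L^2$ mass in the channels tends to zero, and $j_\varepsilon=f_\varepsilon(\cdot,\varepsilon)-f_\varepsilon(\cdot,0)$ tends to $[f]$ weakly in $H^{1/2}(\Gamma)$. For each smooth $\psi$, the energy in the channels is at least
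$$\frac{1-o(1)}\varepsilon\int_{S_\varepsilon}(2j_\varepsilon\psi-\psi^2)\longrightarrow\int_\Gamma(2[f]\psi-\psi^2)/\varrho.$$
So $\liminf\int|\nabla f_\varepsilon|^2\ge\mathfrak a(f)$. By min-max, all eigenvalues converge. In particular $\mu_k(D_\varepsilon)$ is simple for small $\varepsilon$, and suitably normalized eigenfunctions $u_\varepsilon$ converge to $u$. By interior estimates and reflection in $\partial Q$, the convergence is uniform on compact subsets of $\overline Q\setminus\Gamma$.

It remains to bound $u_\varepsilon$ on the sieves. Fix $\tau$ so small that $|u|<C$ on $|t|=\tau$ and that $b=\cos((t-\varepsilon/2)/\tau)$ satisfies $-\Delta b\ge2b$ on $|t|<\tau$ for all small $\varepsilon$. In this collar $b\ge1/3$, and $\partial_\nu b\ge0$ on $\partial D_\varepsilon$. Comparison with this positive strict supersolution gives $|u_\varepsilon|\le3C$ there.

With $\delta$ fixed, we have found domains on which
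$$\frac{\|u_k\|_{L^\infty(D_\varepsilon)}}{\|u_k\|_{L^\infty(\partial D_\varepsilon)}}\gtrsim R^{\frac{d+1}2}\qquad\mbox{and}\qquad k\lesssim(R\log R)^d.$$
Part (a) forces $k\gtrsim R^d$. So $k\to\infty$ and $R\gtrsim k^{1/d}/\log k$, which proves (b). \qed

\subsection{The remaining gap.} The bounds in (a) and (b) differ by a power of $\log k$. It enters through the envelope $a$, which needs a distance of order $R\log R$ to bring the amplitude from $R$ down to $1$. We do not know whether it can be removed.

\end{document}
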